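# Three tracks suffice: a short proof of the Kenyon–Schlenker theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Schlenker characterized the finite and infinite planar graphs with quadrilateral faces that can be drawn with unit rhombi. We give a short elementary proof. In a disc, order the train tracks by their first appearance on the boundary and give them increasing angles in $(0,\pi)$. An overlap in the resulting drawing would be witnessed by three tracks, one of which would visit all four regions cut out by the other two. This is impossible, because it crosses each of them at most once. König's lemma gives the infinite case.

## 1. Introduction

A *quad-graph* is a connected plane graph $G$ whose bounded faces all have degree 4, and which is either finite or the 1-skeleton of a locally finite cell decomposition of the plane. (The components of a disconnected finite graph can be treated separately.) Let $X$ be the union of $G$ and its bounded faces.

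A *rhombic embedding* of $G$ is an embedding, isotopic to the given one, in which every edge is a unit segment and every bounded face is a rhombus. As in [KS], the rhombi of an infinite graph need not cover the plane, so isotopy means isotopy through embeddings.

A *track* is a maximal path in the dual graph that leaves each bounded face by the side opposite to the one by which it entered. If $G$ is finite, the dual vertex of the outer face is placed at infinity, and tracks stop there. Every edge of $G$ is crossed by exactly one track.

**Theorem** (Kenyon–Schlenker [KS, Theorem 3.1]). *A quad-graph, finite or infinite, has a rhombic embedding if and only if*

1. *no track is periodic or crosses itself, and*
2. *two distinct tracks cross at most once.*

### Earlier proofs

The criterion was conjectured by Kenyon [K]. Necessity is easy. For sufficiency one follows de Bruijn [dB] and assigns a unit vector to each track. The difficulty is to show that the resulting drawing does not overlap itself.

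- Kenyon and Schlenker [KS] redraw all the tracks inductively in a round disc. They deform finitely many of them into straight chords by triangle moves, a version of Ringel's homotopy theorem. They then carry an extra chord back through these moves. This produces a curve through two given points that crosses each of these tracks at most once, a version of Levi's extension lemma. The endpoints of that curve give a direction in which the two images differ.
- Eppstein [E] treats finite graphs, and also allows centrally symmetric faces of higher degree. He uses the same vectors, computes the angle sums around faces and vertices, and shows by a visibility argument that the outer boundary does not cross itself.
- For finitely many tracks that *all* cross one another, the statement is the correspondence between pseudoline arrangements and zonotopal tilings. This has been proved with oriented matroids [RZ] and by sweeping [FW]. In that setting Levi's lemma also has short proofs [FW, S].

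The proof in [KS] is the only one I know that covers the whole theorem. Related results for immersions are in [BCT].

### What is new

The contribution is the proof. We establish a *sign rule* for quad-graphs satisfying (1) and (2), from which injectivity follows in one line. Its main part concerns only three arcs in a disc.

The tracks are never redrawn, straightened or swept. We use neither Ringel's theorem nor Levi's lemma, and we need no angle sums or passage from local to global injectivity. The only outside tools are König's infinity lemma and the Jordan–Schoenflies theorem with its standard consequences.

The sign rule has precedents. For the chambers of a pseudoline arrangement it is the *strong separation* of Leclerc and Zelevinsky [LZ]. Oh, Postnikov and Speyer [OPS, Lemma 9.3] use a similar condition on real vectors to show that plabic tilings are embedded. To my knowledge, the sign rule for general quad-graphs, its direct proof in Section 3, and its use to prove the Theorem are new.

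## 2. Heights and the embedding

Assume (1) and (2). Each track $t$ is a simple curve tending to infinity at both ends, so it divides the plane into two sides. Define its *height* $h_t$ to be $0$ at the vertices on one side and $1$ at the vertices on the other.

Along an edge exactly one height changes, namely that of the track crossing it. In particular $G$ has no loops. At the corners of a face crossed by $s$ and $t$, the pair $(h_s,h_t)$ runs around the four corners of the unit square, so the face is bounded by a 4-cycle. Extend the heights continuously to $X$, first along edges and then over faces, so that on each such closed face $(h_s,h_t)$ is a homeomorphism onto $[0,1]^2$ and all other heights are constant.

A *labelling* of a set of tracks is a linear order on it, together with a choice between $h_t$ and $1-h_t$ for each member $t$. We write $h_t$ for the chosen function. For points $x,y\in X$ put
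$$\delta_t=h_t(y)-h_t(x).$$
Only finitely many $\delta_t$ are nonzero, since a path from $x$ to $y$ meets only finitely many cells.

**Proposition (sign rule).** *If $X$ is a closed disc or the plane, the tracks have a labelling such that, for all distinct $x,y\in X$:*

*(a) some $\delta_t$ is nonzero;*

*(b) the nonzero $\delta_t$, read in order, change sign at most once.*

**The sign rule gives a rhombic embedding.** Choose angles $\theta_t\in(0,\pi)$ that increase strictly with $t$. There are only countably many tracks, so the angles can be chosen one at a time. Fix $o\in X$ and define $\varphi:X\to\mathbb C$ by
$$\varphi(x)=\sum_t\bigl(h_t(x)-h_t(o)\bigr)\,e^{i\theta_t}.$$
This map is continuous. It sends the face crossed by $s$ and $t$ to a rhombus with sides $e^{i\theta_s}$ and $e^{i\theta_t}$.

Let $x\ne y$. If the nonzero $\delta_t$ change sign, take $\alpha$ strictly between the two angles at which the change occurs. Otherwise take $\alpha=0$. In the sum
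$$\operatorname{Im}\Bigl(e^{-i\alpha}\bigl(\varphi(y)-\varphi(x)\bigr)\Bigr)=\sum_{t:\ \delta_t\neq0}\delta_t\,\sin(\theta_t-\alpha)$$
there is at least one term, and all terms have the same strict sign. Hence $\varphi(x)\ne\varphi(y)$.

So $\varphi$ embeds the disc or plane $X$. After a reflection, if necessary, it preserves orientation, and it is then isotopic to the inclusion. Thus it is a rhombic embedding. ∎

## 3. The sign rule in a disc

Let $X$ be a closed disc. Each track crosses exactly two boundary edges. Fix a boundary vertex $o$, and regard $\partial X$ as an interval that starts and ends at $o$. The labelling is:

> Choose the heights so that $h_t(o)=0$, and order the tracks by their first boundary edges.

For $0<c<1$, the *level arc* $A=\{h_t=c\}$ is a parallel copy of $t\cap X$. Its *sides* are $A^+=\{h_t>c\}$ and $A^-=\{h_t<c\}$. If its endpoints are $a_A<b_A$, then
$$o\in A^-,\qquad A^+\cap\partial X=(a_A,b_A).$$
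By (2), two distinct level arcs are disjoint or cross exactly once. A *region* of a finite family of level arcs is a nonempty intersection of sides, one side of each arc.

**Lemma.** *Every region is path-connected. Every region of two arcs meets $\partial X$.*

*Proof.* We use the usual detour argument. Let $x,y$ lie in the same region. By induction, some path from $x$ to $y$ avoids all the arcs except possibly the last one, $A$. Suppose it meets $A$, first at $p$ and last at $q$. For any other arc $B$, the points $p$ and $q$ lie on the same side of $B$. Since $A$ crosses $B$ at most once, the subarc of $A$ from $p$ to $q$ misses $B$. Leave the path just before $p$, run alongside this subarc on the side containing $x$ and $y$, and rejoin the path just after $q$. The new path avoids all the arcs.

The regions are therefore the pieces into which the arcs cut $X$. Two disjoint arcs cut a disc into three pieces, and two arcs crossing once cut it into four. In both cases every piece contains a boundary interval. ∎

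**Proof of (a).** Choose finitely many level arcs, missing $x$ and $y$, that form a fine grid in every face. Each piece they cut out is a small rectangle, or a union of small rectangles across an edge or around a vertex. If the grid is fine enough, $x$ and $y$ lie in different pieces. By the Lemma they lie on opposite sides of some level arc, so some $\delta_t\neq0$. ∎

**Proof of (b).** Suppose there are at least two sign changes. After exchanging $x$ and $y$ if necessary, there are tracks $r<s<t$ with $\delta_r>0$, $\delta_s<0$ and $\delta_t>0$. Choose level arcs $R,S,T$ of these tracks that separate $x$ from $y$. Then
$$x\in R^-\cap S^+\cap T^-,\qquad y\in R^+\cap S^-\cap T^+,\qquad a_R<a_S<a_T.$$
By the Lemma, each of the following regions meets $\partial X$:

- $R^+\cap T^+$, which contains $y$. This forces $a_T<b_R$.
- $R^-\cap S^+$, which contains $x$. This forces $b_R<b_S$.
- $S^-\cap T^+$, which contains $y$. This forces $b_S<b_T$.

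Hence
$$a_R<a_S<a_T<b_R<b_S<b_T.$$
It follows that $S$ meets all four regions of $R$ and $T$:

- It starts at $a_S\in R^+\cap T^-$ and ends at $b_S\in R^-\cap T^+$.
- It meets $R^-\cap T^-$, because this connected set contains both $o\in S^-$ and $x\in S^+$.
- It meets $R^+\cap T^+$, because this connected set contains both $y\in S^-$ and the boundary interval $(a_T,b_R)\subset S^+$.

But $S$ crosses each of $R$ and $T$ at most once, so it meets at most three of their regions. This is a contradiction. ∎

## 4. The sign rule in the plane

Let $X$ be the plane. Exhaust it by closed discs $D_1\subset D_2\subset\cdots$, each a finite union of faces. For example, the boundaries of the faces within dual distance $m$ of a fixed face form a 2-connected graph, and its outer cycle bounds such a disc $D_m$. The tracks of $D_m$ are pieces of tracks of $G$, so they satisfy (1) and (2).

Let $\mathcal T_m$ be the finite set of tracks of $G$ that meet $D_m$. All other heights are constant on $D_m$. Call a labelling of $\mathcal T_m$ *good* if (a) and (b) hold for all distinct $x,y\in D_m$.

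Good labellings exist. Take $n\geq m$ so large that $D_n$ contains, for every $t\in\mathcal T_m$, all the faces of $t$ between its first and last visits to $D_m$. The tracks of $D_n$ that meet $D_m$ then correspond bijectively to the members of $\mathcal T_m$. Corresponding tracks cross the same edges of $D_m$, so they define the same pair of height functions on $D_m$. Section 3, applied to $D_n$, now gives a good labelling of $\mathcal T_m$.

Each $\mathcal T_m$ has finitely many labellings, and a good labelling of $\mathcal T_{m+1}$ restricts to a good labelling of $\mathcal T_m$. By König's lemma there is a sequence of good labellings, each extending the previous one. Their union satisfies the sign rule, since any two points lie in some $D_m$. ∎

## 5. End of the proof of the Theorem

**Sufficiency.** Sections 2–4 cover all infinite quad-graphs, and all finite ones for which $X$ is a disc. A single vertex or edge is trivial. Any other finite $G$ without a cut vertex has a cycle as its outer boundary, so $X$ is a disc. We remove cut vertices by adding faces.

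At a cut vertex $v$, choose consecutive edges $vw$ and $vw'$ that lie in different blocks. The boundary of a bounded face is a cycle, so it lies in one block. Hence the corner between $vw$ and $vw'$ belongs to the outer face, and the tracks of these two edges are distinct and do not cross.

Close off this corner with a new path of length two from $w$ to $w'$, drawn alongside the two edges. This adds a quadrilateral face in which the two tracks cross. Conditions (1) and (2) still hold, and there is one block fewer. Repeating the step enlarges $G$ to a quad-graph that fills a disc. A rhombic embedding of that graph restricts to one of $G$.

**Necessity** (as in [KS]). Take a rhombic embedding and orient each track. The edges crossed by a track $t$, directed from its right to its left, are translates of one unit vector $u_t$. From one edge midpoint to the next, $t$ advances strictly in a fixed direction $n_t$ perpendicular to $u_t$. So $t$ is not periodic. It does not cross itself, because adjacent sides of a rhombus are not parallel.

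When another track $s$ crosses $t$, its step is $u_t$ if it passes from the right of $t$ to the left, and $-u_t$ otherwise. At most one of these two steps advances in the direction $n_s$. So $s$ always crosses $t$ in the same sense. Since $t$ separates the plane, there is at most one crossing. ∎
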